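\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\LL}{\mathcal L}
\newcommand{\pd}{\partial}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Critical surfaces and the Kirby--Thompson invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We adapt Zupan's critical component of a bridge splitting to trisections and use it to bound the Kirby--Thompson invariant of a closed 4-manifold from below. The bound is linear in $b^+$ when the Seiberg--Witten invariant is nonzero, in the signature when the manifold is spin, and in the trisection genus when it is aspherical. It follows that the invariant is unbounded on simply connected 4-manifolds and that its values on two homeomorphic manifolds can be arbitrarily far apart. On the elliptic surfaces $E(n)$ it has order exactly $n$.
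\end{abstract}

\section{Introduction}

Since the work of Hempel \cite{hempel}, splittings of 3-manifolds have often been studied through distances in complexes of curves. Johnson \cite{johnson} measured a Heegaard splitting in the pants complex and the dual curve complex, subtracted the genus, and obtained quantities that settle down under stabilization. Zupan \cite{zupan} built invariants of knots from bridge splittings in the same way. His main tool for bounding them is the \emph{critical component}. The curves left in place by a shortest path bound disks or cut disks on both sides, and cutting along them leaves a splitting whose size is controlled by the invariant. In this way he bounds his complexities below in terms of tunnel number.

Kirby and Thompson \cite{kt} carried this kind of normalized distance to dimension four. They use a trisection of a closed 4-manifold $X$ and a loop in the cut complex to define an integer $\LL(X)\ge 0$. It vanishes exactly when $X$ is \emph{standard}, by which we mean a connected sum, possibly empty, of copies of $S^1\times S^3$, $S^2\times S^2$ and $\pm\CP$. Ogawa \cite{ogawa} showed that a trisection of length two still describes a standard manifold. Asano, Naoe and Ogawa \cite{ano} gave the first exact nonzero value and proved that $\LL$ is unbounded, using the fundamental group and first homology. Recently Dunfield, Kegel, Li and Ren \cite{dklr} proved that $\LL$ is not computable. There are also related invariants of knotted surfaces, defined with pants decompositions, for which lower bounds in terms of bridge number or genus are known \cite{bctt,abg}.

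These results leave open whether $\LL$ is bounded on simply connected 4-manifolds, and hence whether it measures anything about an exotic smooth structure beyond the fact that it is not standard. As far as we know, only small constant lower bounds have been proved in the simply connected case. In this paper we answer the question. Write $\sigma(X)$ for the signature of $X$ and $g(X)$ for its trisection genus.

\begin{theorem}\label{main}
Let $X$ be a closed, connected, oriented, smooth 4-manifold.
\begin{enumerate}
\item If $b^+(X)\ge 2$ and the Seiberg--Witten invariant of $X$ is nonzero, then $\LL(X)\ge b^+(X)/70$.
\item If $X$ is spin, then $\LL(X)\ge |\sigma(X)|/440$.
\item If $X$ is aspherical, then $\LL(X)\ge g(X)/55$.
\end{enumerate}
\end{theorem}

By Taubes \cite{taubes}, part (1) applies to every symplectic manifold with $b^+\ge2$. Part (2) applies to every smooth structure on a given spin manifold. Part (3) shows that $\LL$ bounds the volume of a hyperbolic 4-manifold linearly. The constants are surely far from optimal, but the order of growth is correct:

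\begin{theorem}\label{elliptic}
There is a constant $C$ such that, for all $n\ge 2$, the simply connected elliptic surface $E(n)$ satisfies
\[ \frac{2n-1}{70}\le \LL(E(n))\le Cn. \]
On the other hand, $\LL(E(n)\#\CP)=0$, and for odd $n$ the manifold $E(n)$ is homeomorphic to one with $\LL=0$.
\end{theorem}

The argument of \cite{zupan} does not apply as it stands, because a curve left in place by the Kirby--Thompson loop inside one handlebody need not bound a disk in the other two. Instead, such curves link up into chains, as Kirby and Thompson observed when $\LL=0$. We show that compressing the short closed chains leaves a \emph{critical surface} of genus at most $5\LL(X)$. The compressed chains need not split off as connected summands. However, most of those that do not can be grouped into a bounded number of submanifolds, each bounded by a lens space or $S^1\times S^2$, and gauge theory restricts these submanifolds. They are relative trisections with annular pages in the sense of \cite{gk,cgp}, and the simplest is the wrinkled Lefschetz singularity of \cite{lekili}.

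Section \ref{back} recalls trisections and the definition of $\LL$. We construct the critical surface in Section \ref{crit} and the submanifolds in Section \ref{neck}. Theorem \ref{main} is proved in Section \ref{lower} and Theorem \ref{elliptic} in Section \ref{upper}. Section \ref{quest} lists some questions that remain.

\section{Trisections and the cut complex}\label{back}

All 4-manifolds are smooth, compact and oriented, and $X$ is always closed and connected. Homology has rational coefficients unless we say otherwise. We count $S^3$ as a lens space, but not $S^1\times S^2$.

A \emph{trisection} of $X$ of genus $g$ is a decomposition $X=X_1\cup X_2\cup X_3$ with $X_i\cong\natural^{k_i}S^1\times B^3$, whose pairwise intersections are handlebodies $H_\alpha,H_\beta,H_\gamma$ with a common boundary $\Sigma$ of genus $g$ \cite{gk}. A \emph{reducing curve} is an essential curve in $\Sigma$ that bounds a disk in all three handlebodies. We use the following facts.

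\begin{itemize}
\item[(T1)] We have $\chi(X)=2+g-k_1-k_2-k_3$ and $b_2(X)\le g$, and $\pi_1(X)$ can be generated by $k_i$ elements for each $i$ \cite{gk}.
\item[(T2)] A separating reducing curve splits the trisection as a connected sum. Compressing $\Sigma$ along a nonseparating reducing curve gives a trisection of a manifold $X'$ with $X\cong X'\#(S^1\times S^3)$ \cite{gk,msz}.
\item[(T3)] A manifold with a trisection of genus at most two is standard \cite{gk,mz2}.
\end{itemize}

A \emph{cut system} is a set of $g$ disjoint curves, up to isotopy, that cut $\Sigma$ into a connected planar surface. Let $\Gamma_\alpha$ be the graph whose vertices are the cut systems that bound disks in $H_\alpha$. Two are adjacent if they share $g-1$ curves and the remaining two curves are disjoint. Define $\Gamma_\beta$ and $\Gamma_\gamma$ in the same way, and let $d$ denote distance in any of the three graphs.

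Two cut systems $\{a_1,\dots,a_g\}$ and $\{b_1,\dots,b_g\}$ form a \emph{good pair} if they can be ordered so that $a_i\cap b_j=\emptyset$ for $i\ne j$, while $a_i$ and $b_i$ are either isotopic or meet transversely in one point. We call $a_i$ and $b_i$ \emph{partners}. Curves that are not partners are not isotopic: if $a_i$ were isotopic to $b_j$ with $j\neq i$, then $b_j$ would meet $b_i$ or be isotopic to it.

The \emph{Kirby--Thompson invariant} \cite{kt} is
\[ \LL(X)=\min\big(d(\alpha_\beta,\alpha_\gamma)+d(\beta_\gamma,\beta_\alpha)+d(\gamma_\alpha,\gamma_\beta)\big). \]
The minimum is taken over all trisections of $X$ and all vertices $\alpha_\beta,\alpha_\gamma\in\Gamma_\alpha$, $\beta_\gamma,\beta_\alpha\in\Gamma_\beta$ and $\gamma_\alpha,\gamma_\beta\in\Gamma_\gamma$ such that $(\alpha_\beta,\beta_\alpha)$, $(\beta_\gamma,\gamma_\beta)$ and $(\gamma_\alpha,\alpha_\gamma)$ are good pairs. In \cite{kt} this sum appears as the length of a loop in the cut complex minus $3g-k_1-k_2-k_3$, the number of edges spent crossing the three good pairs.

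\section{The critical surface of a trisection}\label{crit}

Fix a trisection and six cut systems realizing $\LL=\LL(X)$. Every result of this section and the next is trivial when $X$ is standard, so by (T3) we may assume $g\ge2$. We represent all curves by geodesics in a hyperbolic metric on $\Sigma$.

Call the elements of
\[ A=\alpha_\beta\cap\alpha_\gamma,\qquad B=\beta_\gamma\cap\beta_\alpha,\qquad C=\gamma_\alpha\cap\gamma_\beta \]
the \emph{steady} curves. A curve lying in several of these sets is regarded as a different steady curve in each. An edge changes only one curve, so
\[ m:=3g-|A|-|B|-|C|\le \LL. \]
The \emph{successor} of a curve in $A$ is its partner in $\beta_\alpha$. Likewise, the successor of a curve in $B$ is its partner in $\gamma_\beta$, and the successor of a curve in $C$ is its partner in $\alpha_\gamma$. Distinct steady curves have distinct successors.

The steady curves therefore fall into maximal sequences $c_1,\dots,c_p$ of distinct steady curves in which each $c_{i+1}$ is the successor of $c_i$. We call these \emph{clusters}. A cluster is \emph{closed} if $c_1$ is the successor of $c_p$, in which case it is ordered only cyclically and has $p/3$ curves from each of $A$, $B$ and $C$. Otherwise it is \emph{open}. It is \emph{degenerate} if two of its curves coincide in $\Sigma$.

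\begin{lemma}\label{clusters}
There are at most $m$ open clusters. Two distinct steady curves meet or coincide if and only if one is the successor of the other. A degenerate cluster is either open with $p=2$ or closed with $p=3$.
\begin{proof}
The successor of the last curve of an open cluster is a curve of $\beta_\alpha$, $\gamma_\beta$ or $\alpha_\gamma$ that is not steady. There are exactly $m$ such curves, which gives the first claim. The second holds because $A\subset\alpha_\beta$ and $B\subset\beta_\alpha$ lie in a good pair, and similarly for the other two pairs of families.

For the third, suppose by symmetry that $a\in A$ coincides with its successor $b\in B$. If the cluster is not just $\{a,b\}$, it contains a curve $c\in C$ that precedes $a$ or succeeds $b$. Then $c$ meets or coincides with both $a$ and $b$. By the second claim it both precedes $a$ and succeeds $b$.
\end{proof}
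\end{lemma}

Thus distinct clusters are disjoint. In a nondegenerate cluster, consecutive curves meet once and there are no other intersections. If three curves pass through one point, we perturb them. Let $\nu(K)$ be a regular neighborhood of a cluster $K$, and let $g(K)$ be its genus. A \emph{bead} is a nondegenerate closed cluster with $g(K)=p/3$.

\begin{lemma}\label{genus}
Let $K$ be a cluster with $p$ curves.
\begin{enumerate}
\item If $K$ is open, then $p\le 2g(K)+2$.
\item If $K$ is a bead, then $g(K)\in\{1,2\}$ and $\nu(K)$ has $g(K)+2$ boundary circles.
\item If $K$ is closed and nondegenerate but is not a bead, then $p\le\frac{12}{5}g(K)$.
\end{enumerate}
\begin{proof}
A degenerate open cluster has $p=2$, so suppose that $K$ is nondegenerate. The mod 2 intersection matrix of its curves is the adjacency matrix of a path or a cycle. A vector in the kernel is determined by two consecutive entries, so the matrix has rank at least $p-2$. Its rank is at most $2g(K)$, and hence
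\[ p\le 2g(K)+2. \]
This proves (1). For a bead, $p=3g(K)$, so $g(K)\le 2$. The number of boundary circles follows from $\chi(\nu(K))=-p$.

In any nondegenerate closed cluster, the curves from $A$ and $B$ form $p/3$ disjoint pairs, each pair meeting once. So $g(K)\ge p/3$, and if $K$ is not a bead then $p\le 3g(K)-3$. Adding $\frac25$ of this inequality to $\frac35$ of the displayed one gives (3).
\end{proof}
\end{lemma}

When we split off a summand along a reducing curve, the beads disjoint from it on the side that we keep persist in the new trisection. Their curves still bound disks in the corresponding handlebodies, and we continue to call them beads. We refer to their curves as $\alpha$-, $\beta$- and $\gamma$-curves.

Compressing a bead $K$ along its $\alpha$-curves replaces $\nu(K)$ by a connected planar surface $P(K)$ with the same boundary. The \emph{critical surface} is the closed surface obtained by doing this to every bead. It plays the role of the critical component in \cite{zupan}.

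\begin{lemma}\label{critical}
We can write $X\cong X_0\#Z$, where $Z$ is standard and $X_0$ has a trisection surface $\Sigma_0$ carrying disjoint beads with the following properties. The critical surface $\Sigma'$ has genus $h\le5\LL$, and no $P(K)$ is contained in a disk of $\Sigma'$.
\begin{proof}
First consider a degenerate closed cluster. If its three curves coincide, they give a nonseparating reducing curve. Otherwise two coincide and the third meets them once. Its neighborhood is then a one-holed torus containing a meridian of each handlebody, so the boundary of this torus is a reducing curve. In either case (T2) and (T3) split off a standard summand. This lowers the genus by one and removes three steady curves.

Do this for all such clusters, and then form the critical surface $\Sigma'$, of genus $h$. Compressing a bead $K$ lowers the genus by $g(K)$ and removes $3g(K)$ steady curves. The remaining clusters therefore contain exactly $3h-m$ curves. Their neighborhoods are disjoint subsurfaces of $\Sigma'$, so their genera sum to at most $h$. Lemmas \ref{clusters} and \ref{genus} give
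\[ 3h-m\le \tfrac{12}{5}h+2m, \]
and so $h\le5m\le5\LL$. From now on we ignore all clusters other than beads.

Suppose that some $P(K)$ lies in a disk of $\Sigma'$. Then a boundary circle of $P(K)$ bounds a disk $\Delta\supset P(K)$. Choose $K$ with $\Delta$ innermost, so that $\Delta$ contains no other $P(K')$. In the trisection surface, $\pd\Delta$ bounds a subsurface of genus $g(K)\le2$. This subsurface becomes a disk when compressed along the $\alpha$-, the $\beta$- or the $\gamma$-curves of $K$, so $\pd\Delta$ bounds a disk in each handlebody. By (T2) and (T3) we may split off a standard summand and replace the subsurface by a disk. This removes $K$ and does not change $\Sigma'$. After finitely many such steps we obtain $X_0$.
\end{proof}
\end{lemma}

If $\LL=0$, then $h=0$, no beads remain, and $X_0=S^4$. So the lemma contains Kirby and Thompson's theorem that such an $X$ is standard.

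\section{Necklaces}\label{neck}

We keep the notation of Lemma \ref{critical}. Consider an essential annulus in $\Sigma'$ that contains at least one $P(K)$ and whose boundary misses all of them. We call the corresponding subsurface $N\subset\Sigma_0$ a \emph{necklace}. It has two boundary circles, and its genus $n$ is the sum of $g(K)$ over the beads it contains.

No $P(K)$ lies in a disk. Hence each $P(K)$ in the annulus has exactly two essential boundary circles, and its other boundary circles bound disks that contain no beads. In particular the beads of $N$ are linearly ordered, and any consecutive set of them lies in a smaller necklace.

A neighborhood of $\Sigma_0$ in $X_0$ has the form $\Sigma_0\times D^2$ and meets the three handlebodies over three radii of $D^2$. Each of the $3n$ curves in the beads of $N$ bounds a disk in its handlebody, and these disks may be chosen disjoint. Let $W(N)\subset X_0$ be the union of $N\times D^2$ with thickenings of these disks. The thickened disks are 2-handles, attached with the surface framing at three different angles in $\pd D^2$.

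Disjoint necklaces give disjoint submanifolds. If $N'$ lies in the interior of $N$, we shrink $W(N')$ so that it lies in the interior of $W(N)$. For a 4-manifold $V$, write $\rho(V)=b^+(V)+b^-(V)$ for the rank of its intersection form.

\begin{lemma}\label{pieces}
Let $N$ be a necklace of genus $n$, let $\delta$ be a component of $\pd N$, and let $W=W(N)$.
\begin{enumerate}
\item $\pd W$ is a lens space or $S^1\times S^2$, and $\delta$ generates $\pi_1(\pd W)$.
\item $\pi_1(W)$ is finite cyclic, and $b_2(W)=n-1$.
\item $\rho(W)\ge n-2$, and $\rho(W)=n-1$ if $\pd W$ is a lens space.
\item If $N'\subset N$ is a necklace containing all but the last bead, then $H_2(W(N'))$ injects into $H_2(W)$ with codimension at most two.
\end{enumerate}
\begin{proof}
Let $C_\alpha$ be $N\times I$ with 3-dimensional 2-handles attached along the $\alpha$-curves, and define $C_\beta$ and $C_\gamma$ likewise. Each is a cobordism from $N$ to an annulus. The $\alpha$- and $\beta$-curves of $N$ form $n$ disjoint pairs, each meeting once. The handles of $C_\alpha\cup_N C_\beta$ therefore cancel, and this union is the product of an annulus and an interval. The same holds for the other two pairs.

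The surgeries on $N\times\pd D^2$ turn it into the union of these three products, glued cyclically along annuli. The result is $T^2\times I$. We obtain $\pd W$ by adding the two solid tori $\pd N\times D^2$, one of which has core $\delta$. This proves (1).

The group $\pi_1(W)$ is a quotient of $\pi_1(C_\alpha\cup_N C_\beta)\cong\Z$, so it is generated by $\delta$. To see that it is finite, take a bead $K$ of $N$ with $p$ curves. Each curve of $K$ passes through two crossings. Collapsing it onto an arc between them maps $\nu(K)$ to a circle made of $p$ arcs. Since $\chi(\nu(K))=-p$, this map identifies the quotient of $H_1(\nu(K))$ by the curves of $K$ with $\Q$.

A boundary circle of $\nu(K)$ changes curves at every crossing. It therefore travels monotonically around this circle and is nonzero in the quotient. By Lemma \ref{genus} there are at least three boundary circles, so one of them bounds a disk in $N$. It follows that $H_1(\nu(K))\to H_1(W)$ is zero. Up to sign, $\delta$ is homologous in $N$ to a boundary circle of $\nu(K)$. Thus $H_1(W)=0$ and $\pi_1(W)$ is finite.

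Now $W$ is homotopy equivalent to a 2-complex, with $\chi(W)=-2n+3n=n$. Hence $b_2(W)=n-1$, which completes (2). The radical of the intersection form is the image of $H_2(\pd W)$, and (3) follows from (1).

Finally, the pair $(W,W(N'))$ is homotopy equivalent to a 2-complex and a subcomplex. So the map in (4) is injective. By (2), its codimension is the genus of the omitted bead.
\end{proof}
\end{lemma}

The next theorem says that all but a controlled amount of the genus of $\Sigma_0$ lies in a controlled number of necklaces.

\begin{theorem}\label{structure}
We can write $X\cong X_0\#Z$, where $Z$ is standard and $X_0$ has a trisection of genus $g_0$ containing disjoint necklaces $N_1,\dots,N_r$, of genera $n_1,\dots,n_r$, such that
\[ r\le 15\LL(X)\qquad\text{and}\qquad g_0\le 25\LL(X)+\sum_{i=1}^r n_i. \]
\begin{proof}
Apply Lemma \ref{critical}. Enlarge each $P(K)$ by adding the disks bounded by its inessential boundary circles. These disks contain no beads, so we obtain disjoint essential planar subsurfaces of $\Sigma'$, none of them a disk.

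At most $2h$ of these subsurfaces have negative Euler characteristic, and the corresponding beads have total genus at most $4h$. The others are annuli, and they fall into at most $3h$ isotopy classes. The annuli in each class lie in a single larger annulus containing no other beads. The larger annuli may be chosen disjoint, and they give the necklaces $N_i$. Thus $r\le3h$ and $g_0\le h+4h+\sum n_i$, where $h\le5\LL(X)$.
\end{proof}
\end{theorem}

\section{Lower bounds for $\LL$}\label{lower}

Throughout this section $\LL=\LL(X)$, we use the notation of Theorem \ref{structure}, and we put $W_i=W(N_i)$. Classes in different $W_i$ are orthogonal. Hence the image of $\bigoplus H_2(W_i)$ in $H_2(X_0)$ has dimension at least $\sum\rho(W_i)$. Lemma \ref{pieces}(3) and Theorem \ref{structure} give
\begin{equation}\label{codim}
g_0-\sum_{i=1}^r\rho(W_i)\le 25\LL+2r\le55\LL.
\end{equation}

We begin with the consequences that need no gauge theory. They are counterparts of the tunnel number bound in \cite{zupan}.

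\begin{theorem}\label{asph}
Every $X$ satisfies $g(X)\le b_1(X)+b_2(X)+55\LL$. If $X$ is aspherical, then $g(X)\le55\LL$. If $X$ is hyperbolic, then $\operatorname{vol}(X)\le\frac{220\pi^2}{3}\LL$.
\begin{proof}
By (\ref{codim}) we have $g_0\le b_2(X_0)+55\LL$. The standard manifold $Z$ has a trisection of genus $b_1(Z)+b_2(Z)$, and the first inequality follows.

If $X$ is aspherical, then $Z=S^4$ and $X\cong X_0$. The map $H_2(W_i)\to H_2(X)$ factors through $H_2(\pi_1(W_i))$, which vanishes because $\pi_1(W_i)$ is finite. So $\rho(W_i)=0$ for all $i$, and (\ref{codim}) gives $g_0\le55\LL$.

If $X$ is hyperbolic, then $\operatorname{vol}(X)=\frac{4\pi^2}{3}\chi(X)$. By (T1) every $k_i$ is positive, so $\chi(X)\le g(X)$.
\end{proof}
\end{theorem}

Next we recall two vanishing theorems. Suppose that $b^+(X)\ge2$. The Seiberg--Witten invariant of $X$ is zero in each of the following cases.
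\begin{itemize}
\item[(V1)] A lens space separates $X$ into two parts, both with $b^+>0$. This holds because lens spaces have positive scalar curvature; see \cite{km}.
\item[(V2)] $X$ contains an embedded 2-sphere of self-intersection zero whose rational homology class is nonzero \cite{fs}.
\end{itemize}

\begin{theorem}\label{sw}
If $b^+(X)\ge2$ and the Seiberg--Witten invariant of $X$ is nonzero, then $b^+(X)\le70\LL$.
\begin{proof}
Each of $S^1\times S^3$, $S^2\times S^2$ and $\pm\CP$ has $b^+\le1$. So (V1) shows that $b^+(Z)=0$, and hence $b^+(X_0)=b^+(X)$. In particular $X_0\ne S^4$, so $\LL\ge1$, and we may assume that $b^+(X)\ge3$. We form the connected sum with $Z$ away from the $W_i$, so that they are also submanifolds of $X$.

Fix $i$, and let $K_1,\dots,K_s$ be the beads of $N_i$ in order. For $1\le k<s$, let $W^k$ be the submanifold given by a necklace containing just $K_1,\dots,K_k$. We choose these necklaces to be nested.

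We claim that $\pd W^k$ is a lens space. Otherwise it is $S^1\times S^2$. Let $\delta$ be the boundary circle of the necklace that faces $K_{k+1}$. It generates $H_1(\pd W^k)$ and is zero in $H_1(W^k)$. It is also parallel in $\Sigma_0$ to a boundary circle of a disjoint necklace containing only $K_{k+1}$. By Lemma \ref{pieces}(2) applied to that necklace, $\delta$ is zero in the first homology of the complement of $W^k$. Gluing two rational chains along $\delta$ gives a class in $H_2(X)$ that has nonzero intersection with the sphere $\{\text{pt}\}\times S^2\subset\pd W^k$. This contradicts (V2).

We now show by induction on $k$ that $W^k$ is negative definite. Its form is nondegenerate by the claim. We also have $b^+(W^k)\le2$. For $k=1$ this holds because $b_2(W^1)\le1$, and for $k>1$ it follows from Lemma \ref{pieces}(4) and the inductive hypothesis. The complement of $W^k$ in $X$ therefore has $b^+>0$, and (V1) forces $b^+(W^k)=0$.

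If $s\ge2$, then $W^{s-1}\subset W_i$ is negative definite of rank at least $n_i-3$. If $s=1$, then $n_i-3<0$. So in all cases $b^-(X_0)\ge\sum(n_i-3)$. Using (T1) and Theorem \ref{structure}, we conclude that
\[ b^+(X)=b_2(X_0)-b^-(X_0)\le g_0-\sum_{i=1}^r(n_i-3)\le25\LL+3r\le70\LL. \qedhere\]
\end{proof}
\end{theorem}

For spin manifolds we use the orbifold version of Furuta's $10/8$ theorem. Let $V$ be a connected spin 4-manifold, each of whose boundary components is a lens space or $S^1\times S^2$. Form a closed spin orbifold $\widehat V$ by coning off each lens space and filling each $S^1\times S^2$ with $S^1\times B^3$. Then $b^\pm(\widehat V)=b^\pm(V)$. Let $\ind(V)$ be the complex index of the Dirac operator of $\widehat V$, which is an even integer. We need two facts about it; see \cite{ue} for a discussion of both.

\begin{itemize}
\item[(I1)] By Kawasaki's index theorem \cite{kawasaki},
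\[ \ind(V)=-\tfrac18\Big(\sigma(V)+\sum_{Y\subset\pd V}\epsilon(Y)\Big). \]
Here $\epsilon(Y)$ depends only on the oriented spin 3-manifold $Y$, changes sign with the orientation, and is zero for $S^1\times S^2$. Since the signature is additive, so is $\ind$ when $V$ is cut along separating 3-manifolds of these types.
\item[(I2)] By Fukumoto and Furuta \cite{ff}, if $\ind(V)>0$ then $\ind(V)\le b^+(V)-1$, and if $\ind(V)<0$ then $-\ind(V)\le b^-(V)-1$.
\end{itemize}

The theorem in (I2) is usually stated for $b_1(\widehat V)=0$. This can be arranged by spin surgery on loops, which changes neither $b^\pm$ nor the index. Note that (I2) gives $|\ind(V)|\le\rho(V)$. Since the index is even, it also gives $\ind(V)=0$ whenever $\rho(V)\le2$.

\begin{theorem}\label{spin}
If $X$ is spin, then $|\sigma(X)|\le440\LL$.
\begin{proof}
We start with an observation. Suppose that $U$ is a codimension zero submanifold in the interior of $V$, and that the image of $H_2(U)$ has codimension $c$ in $H_2(V)$. Then the closure of $V\setminus U$ has $\rho\le c$. Indeed, a subspace of $H_2(V\setminus U)$ on which the form is nondegenerate injects into $H_2(V)$. It is orthogonal to the image of $H_2(U)$, and so it meets that image trivially.

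We claim that $\ind(W(N))=0$ for every necklace $N$, and we induct on the number of beads. If there is one bead, then $\rho(W(N))\le1$ and the claim follows from (I2). Otherwise let $N'$ omit the last bead. By Lemma \ref{pieces}(4) and the observation, the closure of $W(N)\setminus W(N')$ has $\rho\le2$, so its index is zero. The claim now follows from (I1) and the inductive hypothesis.

Let $V$ be the closure of $X_0\setminus\bigcup W_i$. It is connected because each $\pd W_i$ is connected. The standard manifold $Z$ is spin, so $\sigma(Z)=0$. By (I1) and the claim,
\[ -\tfrac18\sigma(X)=\ind(X_0)=\ind(V). \]
The observation, (T1) and (\ref{codim}) give $\rho(V)\le b_2(X_0)-\sum\rho(W_i)\le55\LL$. By (I2), $|\sigma(X)|\le8\cdot55\LL$.
\end{proof}
\end{theorem}

Theorems \ref{sw}, \ref{spin} and \ref{asph} together prove Theorem \ref{main}.

\section{Branched covers and elliptic surfaces}\label{upper}

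We now show that $\LL$ grows at most linearly in a suitable family of branched covers. The first lemma is the usual disk surgery argument.

\begin{lemma}\label{waves}
If two vertices of $\Gamma_\alpha$ have representatives that meet transversely in $I$ points, then their distance is at most $I+g$.
\begin{proof}
Let $D$ and $D'$ be the corresponding systems of disks in $H_\alpha$. We may assume that they meet only in arcs, of which there are $I/2$. Recall that $g$ disjoint disks give a cut system exactly when they form a basis of $H_2(H_\alpha,\pd H_\alpha;\Z/2)$.

If there is an arc of intersection, choose one that is outermost in a disk of $D'$, and use it to surger the disk $D_1\in D$ that contains it. This gives two disks, disjoint from $D$, whose classes sum to that of $D_1$. One of them can replace $D_1$ in the basis. The replacement is an edge of $\Gamma_\alpha$ and lowers the number of arcs.

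Once $D$ and $D'$ are disjoint, the exchange property of bases lets us replace the disks of $D$ by those of $D'$ one at a time. This takes at most $g$ further edges.
\end{proof}
\end{lemma}

\begin{theorem}\label{covers}
Let $Y$ be a closed connected 4-manifold, and let $F\subset Y$ be a closed embedded surface, possibly empty. There is a constant $C$ with the following property. If $X\to Y$ is a connected cover of degree $n$, branched only over $F$ and with all local degrees at most two, then $\LL(X)\le Cn$.
\begin{proof}
Fix a trisection of $Y$, with central surface $\Sigma$, for which $F$ is in bridge position \cite{mz4}. Thus $F$ meets each handlebody in trivial arcs and each sector in trivial disks. Each handlebody or sector can be cut into balls containing at most one arc or disk, so its preimage is a union of 1-handlebodies. These preimages are connected, because $\pi_1(\Sigma\setminus F)$ surjects onto $\pi_1(Y\setminus F)$. We obtain a trisection of $X$, and its genus is $O(n)$ by the Riemann--Hurwitz formula. Here and below, implied constants depend only on choices made in $Y$.

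In the boundary of a sector of $Y$, the surface $\Sigma$ is a bridge surface for an unlink in a connected sum of copies of $S^1\times S^2$. Such bridge splittings are standard \cite{mz4}. In particular, there are disjoint spheres that miss the link, each meeting $\Sigma$ in one circle, which cut this 3-manifold into punctured 3-spheres containing at most one component of the link each.

The complement of the link in such a piece has trivial fundamental group, or a cyclic one generated by a meridian. So each component of the preimage of a piece covers it with degree one or two. After capping off the punctures, the component is a 3-sphere with a Heegaard splitting, and it belongs to a finite list that does not depend on $X$.

By Waldhausen's theorem \cite{waldhausen}, each splitting on the list has a good pair of cut systems. Choose one such pair for each, disjoint from the caps and from the branch points. Take the union of these pairs over all the lifted pieces. Then add to both systems a maximal subfamily of the lifted circles whose complement in the lifted surface is connected. The result is a good pair of cut systems for the corresponding sector of $X$.

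Do this for all three sectors. Every curve in the six cut systems projects into a fixed finite family of immersed curves in $\Sigma\setminus F$. We may assume that curves coming from different sectors are transverse. Each of the finitely many crossing points has $n$ preimages, so $\alpha_\beta$ and $\alpha_\gamma$ meet in $O(n)$ points. The same is true in the other two handlebodies, and Lemma \ref{waves} gives $\LL(X)=O(n)$.
\end{proof}
\end{theorem}

Taking $F$ empty and using Theorem \ref{asph}, we see that $\LL$ is comparable to volume among the finite covers of any closed hyperbolic 4-manifold. We can also complete the calculation for elliptic surfaces.

\begin{proof}[Proof of Theorem \ref{elliptic}]
The manifold $E(n)$ is symplectic with $b^+=2n-1$. The lower bound follows from \cite{taubes} and Theorem \ref{sw}.

For the upper bound, let $\Lambda\subset\Z^2$ be a sublattice of index $n$. The covering $\R^2/\Lambda\to\R^2/\Z^2$ commutes with $x\mapsto-x$. It therefore descends to a map $S^2\to S^2$ of degree $n$. This map has local degrees at most two and is branched only over four points, which do not depend on $n$.

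Identify the target with the base of an elliptic Lefschetz fibration on $E(1)$, so that the four points are regular values. The pullback is an elliptic Lefschetz fibration over $S^2$ with $12n$ singular fibers, and so its total space is $E(n)$ \cite{moishezon,gs}. Now apply Theorem \ref{covers} with $Y=E(1)$ and $F$ the union of the four fibers.

Finally, $E(n)\#\CP$ is diffeomorphic to a connected sum of copies of $\pm\CP$ \cite{moishezon}. For odd $n$, the manifold $E(n)$ has an odd indefinite intersection form, so by Freedman's theorem it is homeomorphic to such a sum \cite{gs}. These sums have $\LL=0$.
\end{proof}

\section{Questions}\label{quest}

The homeomorphism type of $E(n)$ changes with $n$, and our bounds do not distinguish between the exotic smooth structures on a single manifold.

\begin{question}
Is $\LL$ unbounded on the smooth structures of some fixed simply connected topological 4-manifold?
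\end{question}

By Theorem \ref{asph}, the answer is yes if the trisection genus is unbounded on such a family.

A long necklace can carry a great deal of second homology at no cost in Theorem \ref{structure}. This is why we needed gauge theory, and why Theorem \ref{sw} bounds $b^+$ rather than $b_2$.

\begin{question}
Are there irreducible simply connected 4-manifolds with bounded $\LL$ and arbitrarily large $b_2$?
\end{question}

Our constants are too weak to say anything new about manifolds as small as the $K3$ surface $E(2)$.

\begin{question}
What is $\LL(E(2))$? Does $\LL(E(n))/n$ converge?
\end{question}

Finally, the upper bound for hyperbolic manifolds in Section \ref{upper} has a constant that depends on the manifold being covered.

\begin{question}
Is there a universal constant $C$ such that $\LL(X)\le C\operatorname{vol}(X)$ for every closed hyperbolic 4-manifold $X$?
\end{question}

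\end{document}
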